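# Extremal lattice complexity and the edge of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lattice Complexity is a variant of Lempel-Ziv Complexity that was observed numerically to peak at the edge of chaos when the fine-graining order $r$ is high. We prove a sharp form of this observation. For logistic itineraries of length $n$ drawn from the measure of maximal entropy $h$, the expected complexity grows as $hn/\ln n$ up to $h=2\ln\ln n/r$ and collapses beyond that value. When $\ln\ln n\ll r\le n^{o(1)}$, its maximizing parameters therefore converge to the Feigenbaum point. We also find the largest value over all sequences on $\alpha$ letters, at every order $r=o(n)$. It is asymptotic to $\min\{n/\log_\alpha n,\ 2n/(r+\log_\alpha n)\}$, and for $r\ge\log_\alpha n$ the sequences attaining it form a set of zero entropy. At fixed order, the largest difference from Lempel-Ziv Complexity is of order $\sqrt n$.

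## 1 Introduction

When should a sequence be called complex? The measure of Lempel and Ziv [1] gives its highest values to noise. Many researchers would prefer a measure that is small for both periodic and random sequences, and large somewhere between them [2,3].

Ke, Zhang and Tong [4] proposed *Lattice Complexity* for this purpose. It has one control parameter, the *fine-graining order* $r$. Their main findings were the following:

(1) At low order the measure is close to Lempel-Ziv Complexity and shares its ceiling $n/\log_\alpha n$.

(2) As the order rises the two measures separate, and random sequences are eventually rated simple.

(3) At a suitable order, the largest values for the logistic map occur near the edges of the chaotic regions, in particular near the accumulation point of period doubling.

The measure was developed further in [5,6]. To our knowledge, three gaps remain.

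First, its range at high order is unknown. Comparison with Lempel-Ziv Complexity does not help, since that measure can then be as large as $n-r+1$.

Second, the order at which the measures separate has not been located. The proposition on random sequences in [4,5] assumes $r\sim n$.

Third, finding (3) rests on computations and heuristic arguments.

Can the hump between order and randomness be derived from the definition, together with its position and height? We show that it can, and we close the other two gaps as well.

The closest rigorous work concerns a fixed source. The law $hn/\ln n$ for Lempel-Ziv parsing is classical [1,7], and long repeated words are studied in [8,9,10]. Here the source, the order and the length vary together, and the entropy tends to zero. We therefore need estimates that are uniform in the parameter, and we prove them below.

## 2 Lattice Complexity Compared with Lempel-Ziv Complexity

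### 2.1 The Two Measures

The alphabet has a fixed size $\alpha\ge2$ and contains $0$ and $1$. We write $\ell=\log_\alpha n$ and $x[a,b)=x_a\cdots x_{b-1}$. Fine graining of order $r$ replaces $x=x_1\cdots x_n$ by the sequence
$$y_i=x[i,i+r),\qquad 1\le i\le n-r+1 .$$
The procedure of [4] builds a lattice from position $p$ as follows.

Step 1: Find the first $j>p$ such that $y_j=y_i$ for some $p\le i<j$. Put $d=j-i$.

Step 2: Find the first $b>j$ with $y_b\ne y_{b-d}$.

Step 3: Find the first $e\ge b$ such that $y_p\cdots y_e$ has no occurrence starting before $p$.

The interval $[p,e]$ is a *complete lattice*, and the next lattice begins at $e+1$. The parsing starts at $p=1$ and stops when a search runs off the end. If there are $K$ complete lattices, then $LC(r,n)=K+1$.

Lempel-Ziv Complexity $LZC(r,n)$ is the number of nonempty phrases produced by Step 3 alone, with $e\ge p$.

### 2.2 Lattices as a Packing

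Call an interval $[p,e]$ *novel* if $y_p\cdots y_e$ has no earlier occurrence. Call it *branching* if there are $p\le i<j<e$ with
$$y_i=y_j,\qquad y_{i+1}\ne y_{j+1}.$$
The pair $(i,j)$ is a *witness*. An interval fails to branch exactly when one feedback shift register of length $r$ generates it, the notion behind maximum order complexity [11]. An interval that is both novel and branching is *essential*.

**Lemma 1**: The number of complete lattices in a parsing started at $p$ is the largest number of disjoint essential intervals in $[p,n-r+1]$. The same holds for complete Lempel-Ziv phrases and novel intervals.

Proof: Before position $b$, the symbols follow an orbit of the map $y_u\mapsto y_{u+1}$ $(p\le u<j)$, so there is no branching. At $b$ the witness $(b-1-d,b-1)$ appears. Hence a lattice is the shortest essential interval with its starting point.

Novelty and branching both survive enlargement of the interval. By induction, the $k$-th lattice therefore ends no later than the $k$-th member of any disjoint family of essential intervals. This standard greedy argument also applies to novel intervals. Q.E.D.

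### 2.3 The Largest Difference between the Measures

It is argued in [4] that at fixed order the two measures usually differ by a bounded amount, with exceptions of unspecified size. The next proposition gives that size.

**Proposition 1**: Every sequence satisfies
$$-1\le LZC(r,n)-LC(r,n)\le 2\sqrt{\alpha^{\,r+\alpha^r}\,n}.\tag{1}$$
For each fixed $r$, the maximum of this difference is of order $\sqrt n$.

## 3 Extremal Sequences under Fine Graining

Define
$$M=\min\Big\{\frac n\ell,\ \frac{2n}{r+\ell}\Big\}.$$

**Proposition 2**: For every choice of orders $r=r(n)=o(n)$,
$$\max_x LC(r,n)=(1+o(1))M.\tag{2}$$

Thus the ceiling $n/\ell$ persists up to $r=\ell$, and a different law takes over there. The ratio $LC/M$ is an asymptotically sharp normalization at all these orders.

To describe the sequences near the ceiling, fix $0<\lambda<1$ and let
$$H(\lambda)=\frac1n\log_\alpha\#\{x:\ LC(r,n)\ge\lambda M\}.$$

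**Proposition 3**: If $\ell\le r=o(n)$, then
$$1-\lambda-o(1)\le H(\lambda)\le 2(1-\lambda)+o(1).\tag{3}$$
If also $r/\ell\to\infty$, then $H(\lambda)\to1-\lambda$.

So for $r\ge\ell$ only $\alpha^{o(n)}$ sequences are asymptotically extremal. This range includes the choice $r=29$, $n=8204$ made in [4].

## 4 Application to the Logistic Family

Let $f_\mu(z)=1-\mu z^2$ on $[-1,1]$. Code negative points by $0$ and positive points by $1$.

The topological entropy $h=h(\mu)$ is continuous and nondecreasing, with $h(2)=\ln2$. It is positive exactly when $\mu$ exceeds the Feigenbaum point $\mu_\infty=1.401155\ldots$ [12,13]. For such $\mu$ there is a unique measure of maximal entropy. Its itineraries have the same law as those of the tent map of slope $e^h$ under the absolutely continuous invariant measure [12,14,15]. We write $\mathrm E$ for expectation under this law.

Assume $\ln r=o(\ln n)$, and put
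$$h_*=\frac{2\ln\ln n}{r},\qquad \bar h=\min\{h_*,\ln 2\}.$$

**Proposition 4**: Fix $0<\varepsilon<1/2$. The following hold uniformly in $\mu\in(\mu_\infty,2]$.

(i) If $h\le2h_*$, then $LC$ and $LZC$ are almost surely at most $(h+o(\bar h))\,n/\ln n$.

(ii) If $\varepsilon\bar h\le h\le(1-\varepsilon)h_*$, then
$$\mathrm E\,LC=(1+o(1))\frac{hn}{\ln n}.\tag{4}$$

(iii) If $hr\ge2$, then, with an absolute constant $C$,
$$\mathrm E\,LC\le1+Cnh\,e^{-hr/2}.\tag{5}$$

**Corollary 1**: We have
$$\sup_{\mu_\infty<\mu\le2}\mathrm E\,LC=(1+o(1))\frac{\bar h\,n}{\ln n}.$$
Any parameters $\mu_n$ that attain this value asymptotically satisfy $h(\mu_n)\sim\bar h$. In particular, $\mu_n\to\mu_\infty$ whenever $r/\ln\ln n\to\infty$.

**Corollary 2**: Let $h\ge\varepsilon\bar h$. The ratio $\mathrm E\,LC/\mathrm E\,LZC$ tends to $1$ if $hr\le(2-\varepsilon)\ln\ln n$, and to $0$ if $hr\ge(2+\varepsilon)\ln\ln n$.

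Below $r\sim2\log_2\ln n$, then, Lattice Complexity measures entropy throughout the family. Above that order it has a single hump to leading order: a linear rise, followed by a drop at $h_*$.

For tent maps these statements concern the physical measure. For logistic maps the choice of measure matters, because the global conclusion of Corollary 1 fails for Lebesgue-typical orbits.

**Proposition 5**: Let $\alpha=2$ and $r=o(n)$. There are superstable parameters $\mu_n\to2$ such that, for Lebesgue-almost every initial point, every sufficiently late window of $n$ symbols has $LC=(1+o(1))M$.

When $r/\ln\ln n\to\infty$, this exceeds the supremum in Corollary 1 by an unbounded factor.

## 5 Proofs and Discussions of the Propositions

### 5.1 Proof of Proposition 1

The lower bound in (1) follows from Lemma 1.

A nonbranching phrase of given length is determined by its first $r$-word and a map from $r$-words to letters. So there are at most $F=\alpha^{r+\alpha^r}$ such phrases of each length. Complete Lempel-Ziv phrases are distinct. Separating those of length at most $t$ from the others shows that at most $Ft+n/t$ of them are nonbranching. The rest are essential, and Lemma 1 with $t=\sqrt{n/F}$ gives (1).

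For sharpness, take prefixes of $x=\prod_{k\ge1}0^k(0^{r-1}1)^k$. The fine-grained sequence is
$$y=\prod_{k\ge1}a^k\Gamma^k,$$
where $a=0^r$ and $\Gamma=c_1\cdots c_r$ lists the $r$-words containing exactly one $1$. Both $a^k$ and $\Gamma^k$ are novel in block $k$. Hence $m$ blocks give $LZC\ge2m-O(1)$.

Now start a lattice at the second symbol of block $k+1$, with $k\ge2$. For $r\ge2$ the next lattices are
$$a^k\Gamma^kc_1,\qquad c_2\cdots c_r\,a^{k+2}c_1,\qquad c_2\cdots c_r\,\Gamma^{k+1}a .$$
The first becomes novel, and the other two become branching, only at the last symbol. They lead to the second symbol of block $k+3$. For $r=1$ the lattices are
$$0^k1^{k+1},\qquad 0^{k+2}1,\qquad 1^{k+1}0^{k+3},\qquad 1^{k+3}0,$$
and they lead to the second symbol of block $k+4$.

By Lemma 1, starting at a fixed later position changes the count by $O(1)$. So $LC\le3m/2+O(1)$ in both cases, and $m$ is of order $\sqrt n$. Q.E.D.

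### 5.2 Two Consecutive Lattices

Let the $k$-th complete lattice be $[p_k,e_k]$, with length $L_k$. Its *word* is $W_k=x[p_k,e_k+r)$. These words are distinct, because each is a first occurrence.

Choose a witness $(i_k,j_k)$, and set $d_k=j_k-i_k$, $B_k=j_k+r$ and $U_k=[B_k-r,B_k)$. Then
$$x_u=x_{u-d_k}\quad(u\in U_k),\qquad x_{B_k}\ne x_{B_k-d_k}.\tag{6}$$
Regard the $r$ equalities as edges $\{u-d_k,u\}$ between positions of $W_k$.

The following lemma is a counting form of the Fine-Wilf principle [16]. Its proof is related to Massey's argument for linear recurrences [17].

**Lemma 2**: The $2r$ edges of lattices $k$ and $k+1$ form a forest on $[p_k,e_{k+1}+r)$ with $L_k+L_{k+1}-r-1$ components. Moreover,
$$L_k+L_{k+1}\ge r+2,\qquad B_{k+1}-B_{k-1}>r,\tag{7}$$
the second inequality for $k\ge2$.

Proof: A cycle or a double edge would give a nontrivial identity of linear forms
$$\sum_{u\in U_k}c_u(z_u-z_{u-d_k})=\sum_{u\in U_{k+1}}c'_u(z_u-z_{u-d_{k+1}}).$$
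On each side the forms have distinct leading variables. So both sides are nonzero, and the largest index $D$ with a nonzero coefficient is the same on both. In particular $D<B_k$.

Identify the letters with distinct real numbers and substitute $z_u=x_{u+B_k-D}$. Each index with a nonzero coefficient moves to the right, but not beyond $B_k$. Since $B_k<B_{k+1}$, all terms on the right vanish by (6). On the left only $c_D(x_{B_k}-x_{B_k-d_k})$ remains, and it is nonzero. This is a contradiction.

The forest has $L_k+L_{k+1}+r-1$ vertices. This gives the number of components and the first inequality. Its edges lie in $[p_k,B_{k+1})$, so $B_{k+1}-p_k>2r$. Since $p_k>B_{k-1}-r$, the second inequality follows. Q.E.D.

### 5.3 Proof of Proposition 2

*Upper bound.* If $r>\ell^2$, then (7) gives $(K-1)(r+2)\le2n$, which suffices. Suppose $r\le\ell^2$ and $K\ge1$, and fix $0<\varepsilon<1$.

We first adapt the counting argument of [1]. By (6), a lattice of length $L$ has at most $L^2\alpha^{L-1}$ possible words. Hence at most $\ell^3n^{1-\varepsilon}$ lattices have $L\le(1-\varepsilon)\ell$. As $\varepsilon$ is arbitrary, $K\le(1+o(1))n/\ell$.

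Next, let $a_k$ be the number of components of the forest in Lemma 2 that meet $W_k$. Let $f_k$ be the number that do not, so that
$$f_k=L_k+L_{k+1}-r-1-a_k .$$
At most $2n/\ell^3$ indices have $L_k+L_{k+1}>\ell^3$. For any other index there are $\ell^{O(1)}$ choices of the two lengths and two witnesses relative to $p_k$. These choices and $a_k$ letters determine $W_k$. Since the words $W_k$ are distinct, the number of indices with $a_k<(1-\varepsilon)\ell$ is at most
$$2n/\ell^3+\ell^{O(1)}n^{1-\varepsilon}=o(n/\ell^2).$$

Put $S=\sum_kL_k\le n$ and $\Phi=L_1+n-S+\sum_{k<K}f_k$. Summation gives, uniformly in $x$,
$$0\le\Phi\le2n-K\big(r+(1-\varepsilon)\ell\big)+o(n).\tag{8}$$
Therefore $K\le(2+o(1))n/(r+\ell)$.

*Lower bound.* Set
$$m=\lceil\ell\rceil+3,\quad \sigma=\lceil\log_\alpha(2m)\rceil,\quad g=\max\{\sigma,\lceil (r-m)/2\rceil\},\quad N=\big\lfloor\sqrt{\min\{\ell,M\}}\big\rfloor .$$
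Then $m+g\sim n/M$, $N\to\infty$ and $N=o(m)$.

A *codeword* is a word of length $m$ that begins and ends with $1$ and avoids $0^\sigma$. There are at least $\alpha^{m-2}(1-m\alpha^{-\sigma})\ge n$ codewords. With $g_k=g+2k$, attach to each codeword $u$ the block
$$u\,0^{g_0}\,u\,0^{g_1}\cdots u\,0^{g_N}.\tag{9}$$
Its length is $(N+1)(m+g+N)=o(n)$. Concatenate as many blocks with distinct codewords as fit, and pad arbitrarily to length $n$.

For $1\le k<N$, the block contains
$$0^{g_{k-1}}\,u\,0^{g_k}\,u\,0^{g_k}\cdot0 ,$$
whose final zeros lie in the gap of length $g_{k+1}$. Let $\beta_k$ be the position of the last displayed zero, and let $\delta_k=m+g_k$.

The displayed part before $\beta_k$ has period $\delta_k$ and length at least $\delta_k+m+2g\ge\delta_k+r$. Also $x_{\beta_k}=0$, while $x_{\beta_k-\delta_k}=1$. Hence
$$I_k=[\beta_k-r-\delta_k,\ \beta_k-r+1]$$
is branching. These intervals lie within their block. They are disjoint because $\beta_{k+1}-\beta_k=\delta_{k+1}+2$.

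The word of $I_k$ ends with $u0^{g_k+1}$. Within the blocks, a nonzero letter followed by $\sigma$ zeros is the last letter of a codeword. An earlier occurrence of $u0^{g_k+1}$ would therefore begin at an earlier copy of $u$ in the same block. But those copies are followed by at most $g_k$ zeros. So $I_k$ is novel.

Lemma 1 now gives
$$K\ge(N-1)\Big(\frac{n}{(N+1)(m+g+N)}-1\Big)=(1-o(1))M.$$
Q.E.D.

### 5.4 Proof of Proposition 3

Fix $\lambda'\in(\lambda,1)$. Use the preceding construction for the first $\lceil\lambda'n\rceil$ letters and choose the others freely. Essential intervals of the prefix remain essential, so for large $n$ all these sequences have $LC\ge\lambda M$. Letting $\lambda'\downarrow\lambda$ proves the lower bound.

Suppose $\ell\le r\le\ell^2$. The lattice endpoints and witnesses form three subsets of $\{1,\dots,n\}$ of size $O(n/\ell)$. They can be chosen in $\alpha^{o(n)}$ ways. Given these data, $x$ is determined by $W_1$, then $f_k$ letters for each passage from $W_k$ to $W_{k+1}$, and then the letters after $W_K$. This makes $\Phi$ letters in total. If $K+1\ge\lambda M$, then (8) gives
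$$\Phi\le2\big(1-\lambda(1-\varepsilon)\big)n+o(n),$$
which proves (3) in this range.

Finally suppose $r/\ell\to\infty$, which covers $r>\ell^2$. By (7), the sets $U_1,U_3,U_5,\dots$ are disjoint. Specify $(B_k,d_k)$ for the first $K'=\lceil(\lambda M-1)/2\rceil$ odd indices. Then $rK'$ letters are determined by earlier ones. The number of sequences is thus at most
$$n^{2K'}\alpha^{n-rK'}=\alpha^{\,n-K'(r-2\ell)}=\alpha^{(1-\lambda)n+o(n)}.$$
Q.E.D.

### 5.5 Uniform Estimates for Tent Maps

From here on, $C$ and $c$ denote positive absolute constants. Let $T(z)=1-\tau|z|$ on $I=[1-\tau,1]$, where $\sqrt2<\tau\le2$. Let $\xi$ be its itinerary under the unique absolutely continuous invariant measure [18,19].

A *lap* of $T^m$ is a maximal interval of monotonicity. Up to endpoints, the laps are the cylinders of length $m$.

**Lemma 3**: The invariant density is at most $C$, and $T^m$ has at most $C\tau^m$ laps. Every $m$-word has probability at most $C\tau^{-m}$, and for every $d\ge1$,
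$$\Pr\big[\xi[0,m)=\xi[d,d+m)\big]\le C\tau^{-m}.\tag{10}$$

Proof: We follow Lasota and Yorke [18], keeping the constants independent of $\tau$. Extend $T$ to the real line and let $P$ be its transfer operator. The turning points of $T^3$ are $0$, $\pm(\tau-1)/\tau^2$, $\pm1/\tau$ and $\pm(\tau+1)/\tau^2$. They are at least $1/5$ apart.

For compactly supported $\varphi$ of bounded variation, each lap $J$ of $T^3$ therefore satisfies $\operatorname{Var}(\varphi1_J)\le2\operatorname{Var}_J\varphi+10\int_J|\varphi|$. Summing over laps and dividing by $\tau^3$ gives
$$\operatorname{Var}(P^3\varphi)\le2^{-1/2}\operatorname{Var}\varphi+4\|\varphi\|_1 .$$
Hence $\|P^m1_I\|_\infty\le C$ for all $m$. The invariant density is the limit of the Cesàro means of $P^m1_I/|I|$, so it is also bounded by $C$.

The function $\tau^mP^m1_I$ counts preimages in $I$. So at most $C\tau^m$ laps of $T^m$ have $0$ in the interior of their image. Only these laps split at the next step, and summation bounds the lap number.

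Each lap has length at most $2\tau^{-m}$, which bounds the word probabilities. Finally, a word of length $d+m$ with period $d$ is determined by its first $d$ letters. The probability in (10) is thus at most $C\tau^d\cdot C\tau^{-d-m}$. Q.E.D.

We also need repeats to occur on the birthday scale. Mixing degenerates as $\tau\downarrow\sqrt2$, so we avoid using it.

**Lemma 4**: With probability tending to $1$ as $m\to\infty$, uniformly in $\tau$, some $m$-word occurs twice among the first $\tau^{m/2}\exp(m^{2/3})$ letters of $\xi$.

Proof: Since the density is bounded, we may take the initial point $z$ uniform on $I$. Put
$$v=\lfloor\sqrt m\rfloor,\qquad R=\lceil2^v\tau^{m/2}\rceil,\qquad A=2^{v+1}R.$$
For $0\le a<A$, let $z_a=T^{am}z$ and $w_a=\xi[am,am+m)$. For large $m$ these words lie within the stated range.

Given the first $am$ letters, $z_a$ is uniform on the image $J_a$ of a lap of $T^{am}$. Let $Q_a$ be the $v$-cylinder containing $z_a$. Call $a$ *good* if $Q_a\subset J_a$.

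If $a$ is not good, then $z_a$ is within $2\tau^{-v}$ of an end of $J_a$. Each of the at most $C\tau^{am}$ laps contributes length at most $4\tau^{-v-am}$ to this event. Its probability is therefore at most $C\tau^{-v}$. By Markov's inequality, at least $A/2$ indices are good with probability $1-O(\tau^{-v})$. In that case some cylinder $Q$ equals $Q_a$ at $R$ or more good indices.

The first $am+v$ letters determine $Q_a$, whether $a$ is good, and all earlier words $w_{a'}$. Given these letters, at a good index $z_a$ is uniform on $Q_a$. For a fixed $Q$, the words at successive good indices with $Q_a=Q$ are consequently independent and identically distributed, once the list is continued by independent samples.

Their law has at most $D=\lceil C\tau^m\rceil$ atoms. By Maclaurin's inequality, the first $R$ samples are distinct with probability at most
$$e^{-R(R-1)/(2D)}\le e^{-c4^v}.$$
A union bound over at most $2^v$ cylinders finishes the proof. Q.E.D.

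### 5.6 Proof of Proposition 4 and Its Corollaries

Let $X$ be the infinite itinerary at entropy $h$. Choose the power of two $q$ for which $\tau=e^{qh}\in(\sqrt2,2]$. Then
$$\tfrac12\ln2<qh\le\ln2 .$$

We use the standard renormalization of tent maps. For slope $s\le\sqrt2$, the second iterate on the central band is $1-s+s^2|z|$. The change of variable $z=(1-s)w$ turns it into the tent map of slope $s^2$, and the other band lies on the positive side.

Repeating this shows that $X$ has the following form, conditionally on a uniform phase modulo $q$. One residue class of *free* positions carries $\xi$, possibly with $0$ and $1$ exchanged. Every other position carries a letter fixed by its residue. For every power of two $q'\le q$, all residue classes but one modulo $q'$ are likewise fixed. By Lemma 3, the number $D(m)$ of possible $m$-words satisfies
$$D(m)\le Cqe^{hm},\qquad D(m)\le q'\,2^{\lceil m/q'\rceil}.\tag{11}$$

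Suppose $X[i,i+m)=X[j,j+m)$ with $i<j$. Consider the first $\lfloor m/q\rfloor$ free letters of the first window. There are two cases:

(a) If $q$ divides $j-i$, these letters repeat in $\xi$ at distance $(j-i)/q$.

(b) Otherwise they all equal one fixed letter.

In either case Lemma 3 gives
$$\Pr\big[X[i,i+m)=X[j,j+m)\big]\le Ce^{-hm}.\tag{12}$$

*Proof of (i).* Let $m>r$. For lattices with $L_k+r-1\le m$, the words $X[p_k,p_k+m)$ are first occurrences, and hence distinct. Therefore
$$K\le D(m)+\frac{n}{m-r+1}.\tag{13}$$
The same bound holds for complete Lempel-Ziv phrases.

Fix a small $\eta>0$. Note that $\bar h=n^{-o(1)}$ and $hr\le4\ln\ln n$. If $h\ge\eta\bar h$, take $m=\lfloor(1-\eta)\ln n/h\rfloor$. Then $r=o(m)$ and $D(m)\le n^{1-\eta+o(1)}$, so
$$K\le\frac{(1+o(1))\,hn}{(1-\eta)\ln n}.$$

If $h<\eta\bar h$, let $q'$ be the power of two associated with entropy $\eta\bar h$, and take $m=\lfloor\ln n/(4\eta\bar h)\rfloor$. The second bound in (11) gives $D(m)\le n^{1/2+o(1)}$. Hence $K\le(4\eta+o(1))\bar hn/\ln n$. Since $h\le2\bar h$ and $\eta$ is arbitrary, (i) follows.

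*Proof of (ii).* The upper bound is (i). For the lower bound, fix $\eta>0$ and cut the positions of $y$ into intervals of length
$$\Lambda=\lceil(1+\eta)\ln n/h\rceil=n^{o(1)}.$$
By Lemma 1, it suffices to show that each interval $[p,p+\Lambda)$ is essential with probability $1-o(1)$, uniformly in $p$ and $h$.

By (12), the interval fails to be novel with probability at most
$$Cne^{-h\Lambda}\le Cn^{-\eta}.\tag{14}$$

For branching, take $m=\lfloor(2-\varepsilon)\ln\ln n/\ln\tau\rfloor$. Since $hr\le(2-2\varepsilon)\ln\ln n$, for large $n$ we have
$$qm\ge r,\qquad \tau^{m/2}\exp(m^{2/3})\le(\ln n)^{1-\varepsilon/2+o(1)} .$$
The first half of $X[p,p+\Lambda)$ contains at least $\frac12\ln n$ whole groups consisting of a free letter and the next $q-1$ fixed letters. By Lemma 4 and stationarity, with probability $1-o(1)$ there are $p\le i<j<p+\Lambda/2$ with $y_i=y_j$.

If the interval is nonbranching, this equality propagates to its end. Then the words of length $\lfloor\Lambda/2\rfloor$ at $i$ and $j$ agree. By (12), the probability that any such pair agrees is at most $C\Lambda^2e^{-h\Lambda/2}\le n^{-1/2+o(1)}$.

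Thus $\mathrm E K\ge(1-o(1))n/\Lambda$. Letting $\eta\to0$ proves (4).

*Proof of (iii).* Here $q<r$. Put $\Lambda=qe^{hr/2}$ and $m=\lfloor r/q\rfloor$, and condition on the phase. At most $n/\Lambda$ lattices are longer than $\Lambda$.

Assign each other complete lattice to the first free position at or after $i_k$. A free position receives at most three lattices. Otherwise two consecutive lattices would lie within $q<r$ positions, contrary to (7).

If a position receives a lattice, then by (a) and (b) the $m$-word of $\xi$ starting there is constant or repeats within distance $\Lambda/q$. By Lemma 3 this has probability at most $C(1+\Lambda/q)e^{-hr}$. There are at most $2n/q$ relevant free positions, so
$$\mathrm EK\le\frac n\Lambda+C\,\frac nq\Big(1+\frac\Lambda q\Big)e^{-hr}\le Cnh\,e^{-hr/2}.$$
Q.E.D.

*Proof of Corollary 1.* The function $he^{-hr/2}$ decreases for $hr\ge2$. If $h\ge(1+\varepsilon)h_*$, then $\bar h=h_*$, and (5) gives
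$$\mathrm E\,LC\le1+C\bar hn/(\ln n)^{1+\varepsilon}=o(\bar hn/\ln n).$$
All other parameters have $h\le(1+\varepsilon)\bar h$ and obey (i). By continuity some parameter has $h=(1-\varepsilon)\bar h$, and (ii) applies to it. Letting $\varepsilon\to0$ gives both the supremum and $h(\mu_n)\sim\bar h$. If $\bar h\to0$, monotonicity of the entropy gives $\mu_n\to\mu_\infty$. Q.E.D.

*Proof of Corollary 2.* The novelty estimate (14) holds for every $h\ge\varepsilon\bar h$. By Lemma 1, $\mathrm E\,LZC\ge(1-o(1))hn/\ln n$. The first limit now follows from (i) and (ii), and the second from (iii). Q.E.D.

At $\mu=2$, inequality (5) also shows that $LC=1$ with probability tending to one once $r-2\log_2n\to\infty$. This agrees with the known scale of the longest repeat [9]. The two measures separate much earlier, at $r\sim2\log_2\ln n$, because what matters is a repeat inside a single Lempel-Ziv phrase.

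### 5.7 Proof of Proposition 5

Let $w$ be a concatenation of the least number of blocks (9), with distinct codewords, whose length is at least $n$. Put $G=g_N+2$ and consider $10^Gw*$, where $*$ denotes the critical point.

The initial run of zeros is strictly the longest, so every proper shift of this word is smaller in the kneading order. Every such maximal word is the kneading sequence of a superstable logistic map, whose cycle attracts Lebesgue-almost every point [20]. Since $G\to\infty$, the corresponding parameters tend to $2$.

Almost every itinerary eventually repeats $10^Gwa$ for some letter $a$. A window of length $n$ is shorter than this period. Apart from $o(n)$ letters, it consists of whole blocks, no part of which is visited twice.

The novelty argument of Section 5.3 applies to these blocks. The only new nonzero letter followed by $\sigma$ zeros is the inserted $1$ before $0^G$, and it can affect at most one codeword. The window therefore contains $(1-o(1))M$ disjoint essential intervals. Lemma 1 and Proposition 2 complete the proof. Q.E.D.

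## 6 Conclusion

Lattice Complexity counts disjoint stretches of a sequence that are both new and incompatible with a deterministic rule of memory $r$. This description gives its asymptotic maximum at every order $r=o(n)$, and shows that extremal sequences have vanishing entropy once $r\ge\log_\alpha n$.

In the logistic family under the measure of maximal entropy, novelty requires about $\ln n/h$ symbols, while branching occurs on the scale $e^{hr/2}/h$. The scales cross at $h=2\ln\ln n/r$. The peak lies at that entropy, and it moves to the Feigenbaum point as the order grows.

These results are asymptotic and give no numerical error bounds at the lengths used in [4]. They also leave open the shape of the secondary peaks reported there for attractors beside periodic windows.

---

[1]. A. Lempel, J. Ziv, 1976 IEEE Trans. Inform. Theory **22** 75

[2]. P. Grassberger, 1986 Int. J. Theor. Phys. **25** 907

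[3]. J. P. Crutchfield, K. Young, 1989 Phys. Rev. Lett. **63** 105

[4]. D.-G. Ke, H. Zhang, Q.-Y. Tong, Lattice complexity and fine graining of symbolic sequence, arXiv:nlin/0603016; Chinese version, 2005 Acta Phys. Sin. **54** 534

[5]. D.-G. Ke, Q.-Y. Tong, 2008 Phys. Rev. E **77** 066215; arXiv:nlin/0505052

[6]. D.-G. Ke, 2013 Sci. Rep. **3** 1585

[7]. D. S. Ornstein, B. Weiss, 1993 IEEE Trans. Inform. Theory **39** 78

[8]. V. Barros, L. Liao, J. Rousseau, On the shortest distance between orbits and the longest common substring problem, arXiv:1808.00078

[9]. B. Zhao, Closest distance between iterates of typical points, arXiv:2306.01628

[10]. Ł. Dębowski, Repetition and recurrence times: dual statements and summable mixing rates, arXiv:2306.14703

[11]. C. J. A. Jansen, 1989 Investigations on Nonlinear Streamcipher Systems (PhD thesis, Delft University of Technology)

[12]. J. Milnor, W. Thurston, 1988 Lecture Notes in Math. **1342** 465

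[13]. W. de Melo, S. van Strien, 1993 One-Dimensional Dynamics (Berlin: Springer)

[14]. F. Hofbauer, 1981 Israel J. Math. **38** 107

[15]. P. Raith, 2003 Qual. Theory Dyn. Syst. **4** 67

[16]. N. J. Fine, H. S. Wilf, 1965 Proc. Amer. Math. Soc. **16** 109

[17]. J. L. Massey, 1969 IEEE Trans. Inform. Theory **15** 122

[18]. A. Lasota, J. A. Yorke, 1973 Trans. Amer. Math. Soc. **186** 481

[19]. T.-Y. Li, J. A. Yorke, 1978 Trans. Amer. Math. Soc. **235** 183

[20]. P. Collet, J.-P. Eckmann, 1980 Iterated Maps on the Interval as Dynamical Systems (Boston: Birkhäuser), Sections II.5 and III.1
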